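\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{ThmForms}}
\newtheorem*{thmB}{Theorem~\ref{ThmTraces}}
\newtheorem*{thmC}{Theorem~\ref{ThmBimodules}}

\begin{document}

\title[Positive traces on $U_q(\g)$]{Positive Traces on $U_q(\g)$ and Unitary Representations of Complex Quantum Groups}
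\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra, $0<q<1$, and let $\A$ be the even subalgebra of $U_q(\g)$. It has a conjugation $\rho(E_i)=-K_i^{-1}F_i$, $\rho(F_i)=-E_iK_i$, $\rho(K_\lambda)=K_{-\lambda}$, which for $\mathfrak{sl}_2$ is the conjugation of Schur quantization. We classify the functionals $T$ on $\A$ such that $T(a\rho(a))\geq 0$. A central reduction of $\A$ has at most one such nonzero functional up to scaling, and it has one exactly when the corresponding spherical representation of the complex quantum group $G_q$ is unitary. More generally, simple unitarizable Harish-Chandra $\A$-bimodules are in bijection with the unitary dual of $G_q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a complex algebra with an antilinear automorphism $\rho$. We call a linear functional $T$ on $\A$ a \emph{nonnegative trace} if $T(a\rho(a))\geq0$ for all $a$, and a \emph{positive trace} if the inequality is strict for $a\neq0$. The form $T(a\rho(b))$ is then Hermitian, and this gives the twisted trace identity $T(ab)=T(b\rho^2(a))$.

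The basic example is a central reduction of $U(\g)$ with the compact conjugation. In this case nonnegative traces correspond to spherical unitary representations of the complex group $G$. The goal of this paper is to prove the analogous statement for $U_q(\g)$ in all types.

Positive traces arise in superconformal field theory \cite{BPR}, and for quantized Kleinian singularities of type $A$ they were classified in \cite{EKRS}. Klyuev \cite{K1} solved the $q$-deformed problem for generalized $q$-Weyl algebras. These include the central reductions of $U_q(\mathfrak{sl}_2)$. He found the interval of values of the Casimir element for which a positive trace exists, and he suggested a link with the unitary representations of the quantum Lorentz group, classified by Pusz \cite{Pu}.

Later Gaiotto and Teschner \cite{GT} singled out the conjugation that comes from the Schur index of a four-dimensional theory. They expect that for this conjugation a positive trace exists and is unique. They also observed that for $U_q(\mathfrak{sl}_2)$ it leads to a new quantum Lorentz group, different from the group of Podle\'s and Woronowicz \cite{PW} studied by Pusz. Uniqueness for generalized $q$-Weyl algebras was proved in \cite{K3}, bimodules over these algebras were treated in \cite{K2}, and a nonabelian example of rank one was treated in \cite{KV}. These classifications rest on a reduction to functions of one variable, which is not available for $U_q(\g)$ in higher rank.

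We work with the subalgebra $\A\subset U_q(\g)$ generated by $E_i$, $F_iK_i$ and $K_{2\lambda}$, where $\lambda$ runs over the weight lattice, and with the conjugation
\begin{equation}\label{EqRho}
\rho(E_i)=-K_i^{-1}F_i,\qquad \rho(F_i)=-E_iK_i,\qquad \rho(K_\lambda)=K_{-\lambda}.
\end{equation}
For $\g=\mathfrak{sl}_2$ the algebra $\A$ is the usual $U_q(\mathfrak{sl}_2)$ and $\rho$ is the Schur conjugation. We write $G_q$ for the complex quantum group, that is, the Drinfeld double of the $q$-deformed simply connected compact group \cite{PW,VY}. Its Harish-Chandra modules are modules over an algebra $\D$.

The paper is organized as follows. In Section~\ref{SecInv} we recall that $\D$ contains commuting elements $u_\lambda$, and that inverting them turns a $\D$-module into an $\A$-bimodule. The notions of unitarity on the two sides are different. For example, $u_\lambda$ is a contraction for $G_q$ and a unitary operator for $\rho$. The two involutions are formally conjugate by a series $\Theta=\sum\Theta_\beta$ built from the $R$-matrix.

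In Section~\ref{SecEst} we show that positivity alone forces this series to converge. This is the main step, and no growth condition on the form is assumed. In Section~\ref{SecCorr} we deduce the following result, in which $\la\cdot,\cdot\ra$ is an invariant form on the bimodule, rescaled by an explicit positive constant on each weight space.

\begin{thmA}
Let $M$ be a locally finite $\D$-module and $H=M[u^{-1}]$ the corresponding $\A$-bimodule. The formulas
\[
\la x,y\ra=\lim_{\lambda\to\infty}B(u_\lambda x,u_\lambda y),\qquad B(x,y)=\sum_\beta\la\Theta_\beta x,y\ra
\]
give mutually inverse isomorphisms between the cone of nonnegative invariant forms $B$ on $M$ and the cone of nonnegative invariant forms on $H$. Corresponding forms define equivalent seminorms on $M$.
\end{thmA}

In Section~\ref{SecClass} we classify traces and bimodules. Central characters of $\A$ are indexed by $t\in\TT/W$, where $\TT$ is a maximal torus of $G$. The same set indexes the irreducible spherical modules $L_t$ of $G_q$. Let $\A_t$ be the central reduction, and let $\Sigma$ be the set of $t$ for which $L_t$ is unitarizable.

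\begin{thmB}
The algebra $\A_t$ has a nonzero nonnegative trace if and only if $t\in\Sigma$. This trace $T_t$ is unique up to scaling. It is positive if and only if the spherical principal series with parameter $t$ is irreducible. Every nonnegative trace on $\A$ equals $\int_\Sigma T_t\,dm(t)$ for a unique finite positive measure $m$.
\end{thmB}

\begin{thmC}
The map $M\mapsto M[u^{-1}]$ is a bijection from the unitary dual of $G_q$ to the set of isomorphism classes of simple Harish-Chandra $\A$-bimodules that have a positive invariant form. This form is unique up to scaling.
\end{thmC}

So the link suggested in \cite{K1} exists for every $\g$, and the two quantum versions of $G$ have the same unitary Harish-Chandra modules up to localization. For $t$ in the compact torus we get existence and uniqueness of a positive trace, as in the expectation of \cite{GT}. As in the classical case, the answer is stated in terms of a unitary dual. The work of Arano \cite{Ar2} makes it explicit in type $A$, and in all types identifies it with the classical answer at real parameters.

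In Section~\ref{SecSl2} we compare our results with the known formulas for $\mathfrak{sl}_2$. We also consider the conjugation used in \cite{K1}, which differs from \eqref{EqRho} by Cartan factors. For that conjugation we prove existence of traces for all $t\in\Sigma$, but not the converse.

The realization of $\D$ inside $U_q(\g)\otimes U_q(\g)$ is due to Kr\"ahmer \cite{Kr}. The limit in Theorem~\ref{ThmForms} is an instance of the classical construction of the unitary asymptote of a contraction \cite{SF}.

\section{Two involutions}\label{SecInv}

\subsection{Preliminaries}

Let $P$ and $Q$ be the weight and root lattices, $\omega_i$ the fundamental weights and $\delta=\sum\omega_i$. Short roots satisfy $(\alpha,\alpha)=2$. We put $q_\alpha=q^{(\alpha,\alpha)/2}$, $q_i=q_{\alpha_i}$ and $(x;s)_n=\prod_{j=0}^{n-1}(1-xs^j)$. The notation $\lambda\to\infty$ means that $\lambda\in P_+$ and all $(\lambda,\alpha_i)$ tend to infinity.

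The algebra $U=U_q(\g)$ is generated by $E_i$, $F_i$ and $K_\lambda$, $\lambda\in P$, with the conventions of \cite{Ja}. Thus $K_i=K_{\alpha_i}$ and
\begin{gather*}
K_\lambda E_iK_{-\lambda}=q^{(\lambda,\alpha_i)}E_i,\qquad [E_i,F_i]=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{gather*}
The compact $*$-structure is $E_i^*=F_iK_i$, $K_\lambda^*=K_\lambda$, and the adjoint action is $\ad(y)a=y_{(1)}aS(y_{(2)})$. Let $U_i$ be the subalgebra generated by $E_i,F_i,K_i^{\pm1}$. We have $U=\bigoplus_{\lambda\in P/2P}\A K_\lambda$. The number $p(\beta)=\dim U^+_\beta$ grows polynomially in $\beta\in Q_+$. All $U$-modules are of type 1, and finite-dimensional ones are equipped with invariant inner products. We use three groups of standard facts.

\smallskip
\noindent\emph{The locally finite part} \cite{JL,VY}. The $\ad$-finite elements of $U$ form the subalgebra $\A_+=\bigoplus_{\lambda\in P_+}\ad(U)K_{-2\lambda}$ of $\A$. Let $\Z\subset\A_+$ be the center and $\m\subset\Z$ a maximal ideal. An irreducible module $V$ occurs in $\A_+/\m\A_+$ with multiplicity $\dim V[0]$, and $\m\A_+$ is the annihilator in $\A_+$ of a Verma module.

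\smallskip
\noindent\emph{The $R$-matrix} \cite[Chapters 6, 7]{Ja}. Let $\Pi$ act by $q^{(\mu,\nu)}$ on a tensor product of vectors of weights $\mu,\nu$. Then $\R=\Pi\,\Xi$, where $\Xi^{-1}=\sum F^b\otimes E_b$ is a sum over dual bases of $U^-_{-\beta}$ and $U^+_\beta$ for all $\beta$. The pairing is determined by $(1,1)=1$ and
\begin{equation}\label{EqPairing}
(yF_i,x)=\frac{(y,r_i(x))}{q_i^{-1}-q_i},\qquad r_i(E_j)=\delta_{ij},\qquad r_i(xx')=xr_i(x')+q^{(\alpha_i,\wt x')}r_i(x)x'.
\end{equation}
The element $\R$ is a quasitriangular structure with $\R\Delta=\Delta^{\rm op}\R$, and $\R^{*\otimes*}=\R_{21}$.

\smallskip
\noindent\emph{The braid group} \cite[Sections 5.3, 37, 38.1, 40.1]{Lu}. Let $\tau_i$ be the automorphism $T''_{i,1}$ of Lusztig, so that $\tau_i(E_i)=-F_iK_i$ and $\tau_i(F_i)=-K_i^{-1}E_i$.
\begin{enumerate}
\item[(B1)] If $s_{i_1}\cdots s_{i_k}s_j$ is reduced, then $\tau_{i_1}\cdots\tau_{i_k}(E_j)$ and $\tau_{i_1}^{-1}\cdots\tau_{i_k}^{-1}(E_j)$ lie in $U^+$.
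\item[(B2)] The algebra $U^+\cap\tau_j(U^+)$ is generated by the elements $\ad(E_j)^nE_k$, $k\ne j$. In particular, it consists of $\ad(U_j)$-finite elements.
\item[(B3)] On finite-dimensional modules $\tau_i$ is conjugation by an operator $\dot\tau_i$. On a tensor product this operator equals $(\dot\tau_i\otimes\dot\tau_i)\Xi_i$, where $\Xi_i$ is a power series in $F_i\otimes E_i$ with constant term $1$.
\end{enumerate}

Formula \eqref{EqRho} defines an antilinear automorphism of $U$ that preserves $\A$.

\begin{lem}\label{LemCommute}
The conjugation $\rho$ commutes with every $\tau_i$.
\end{lem}

\begin{proof}
Let $\alpha_{i'}=-w_0\alpha_i$. We have $\tau_{w_0}(E_i)=-F_{i'}K_{i'}$ and $\tau_{w_0}(F_i)=-K_{i'}^{-1}E_{i'}$. Hence $\tau_{w_0}\rho$ is the antilinear diagram automorphism $E_i\mapsto E_{i'}$, $F_i\mapsto F_{i'}$, $K_\lambda\mapsto K_{-w_0\lambda}$. Both this automorphism and $\tau_{w_0}$ conjugate $\tau_i$ to $\tau_{i'}$.
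\end{proof}

\subsection{Invariant forms on bimodules}

A \emph{weight bimodule} over $\A$ or $U$ is a bimodule $H=\bigoplus_{\mu\in P}H_\mu$ such that $K_\lambda xK_{-\lambda}=q^{(\lambda,\mu)}x$ for $x\in H_\mu$ and all $K_\lambda$ in the algebra. A Hermitian form on $H$ is \emph{invariant} if $(ax,y)=(x,y\rho(a))$. It follows that weight spaces are orthogonal and $(xa,y)=(x,\rho^{-1}(a)y)$. For a nonnegative invariant form and $x\in H_\mu$ we get
\begin{equation}\label{EqNormal}
\|ax\|=\|x\rho(a)\|,\qquad \|K_\lambda x\|^2=\|xK_{-\lambda}\|^2=q^{(\lambda,\mu)}\|x\|^2.
\end{equation}
Nonnegative invariant forms on $H=\A$ are the same as nonnegative traces, via $T(a)=(a,1)$. We will use two rescalings of an invariant form. For $x,y\in H_\mu$ put
\[
|x|^2=q^{-(\mu,\mu)/2}\|x\|^2,\qquad \la x,y\ra=q^{(\delta,\mu)-(\mu,\mu)/2}(x,y).
\]

The algebra $U\otimes U$ acts on a $U$-bimodule by $(a\otimes b)x=axS(b)$, and $\Delta(U)$ acts by the adjoint action. We often write $a$ for $a\otimes1$. Put $u_\lambda=K_{-\lambda}\otimes K_\lambda$. Let $\D'\subset U\otimes U$ be generated by all $\Delta(K_\lambda)$ and $u_\lambda$ together with
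\begin{equation}\label{EqGen}
E_i\otimes1,\qquad K_i\otimes E_i,\qquad F_iK_i\otimes1,\qquad K_i\otimes F_iK_i.
\end{equation}
This algebra contains $\Delta(U)$, and it is also generated by $\A\otimes1$, $1\otimes S^{-1}(\A)$ and the $\Delta(K_\lambda)$. So weight $\A$-bimodules are the same as $\D'$-modules with a weight decomposition for $\Delta(K_\lambda)$.

Define the \emph{degree} of $a\otimes b$ to be $\frac12(\wt a-\wt b)$. Then
\begin{equation}\label{EqDegree}
u_\lambda^{-1}du_\lambda=q^{2(\lambda,\gamma)}d\qquad\text{if $d$ has degree $\gamma$}.
\end{equation}
Define antilinear anti-involutions of $U\otimes U$ by
\[
(a\otimes b)^\ddagger=b^*\otimes a^*,\qquad d^\flat=\Pi d^\ddagger\Pi^{-1}.
\]
They preserve the degree. We have $\Delta(K_\lambda)^\flat=\Delta(K_\lambda)$, $u_\lambda^\flat=u_\lambda^{-1}$ and
\[
(E_i\otimes1)^\flat=K_i^{-1}\otimes F_iK_i,\qquad (F_iK_i\otimes1)^\flat=K_i\otimes E_i,\qquad (K_\lambda\otimes1)^\flat=1\otimes K_\lambda.
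\]

\begin{lem}\label{LemFlat}
Let $H$ be a weight $\A$-bimodule.
\begin{enumerate}
\item A Hermitian form with orthogonal weight spaces is invariant if and only if $\la dx,y\ra=\la x,d^\flat y\ra$ for all $d\in\D'$.
\item A nonnegative invariant form extends to a nonnegative invariant form on the weight $U$-bimodule $H\otimes_\A U$. The extension satisfies $\la dx,y\ra=\la x,d^\flat y\ra$ for all $d\in U\otimes U$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $x\in H_\mu$. For $y\in H_{\mu+\alpha_i}$ we have $(K_i^{-1}\otimes F_iK_i)y=q^{-(\mu,\alpha_i)}y\rho(E_i)$. For $y\in H_{\mu-\alpha_i}$ we have $(K_i\otimes E_i)y=q^{(\mu,\alpha_i)}q_i^{-2}y\rho(F_iK_i)$. In both cases the scalar is the ratio of the rescaling factors for $y$ and for $x$. So the two conditions agree for left multiplication by $E_i$ and $F_iK_i$, and clearly also for $K_{2\lambda}$. These operators, their images under $\flat$ and the $\Delta(K_\lambda)$ generate $\D'$.

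2. Left multiplication by $K_\lambda$ is given by $K_\lambda(x\otimes b)=q^{(\lambda,\mu)}x\otimes K_\lambda b$ for $x\in H_\mu$. Declare the summands $HK_\lambda$, $\lambda\in P/2P$, to be orthogonal, and put $(xK_\lambda,yK_\lambda)=q^{-(\lambda,\mu)}(x,y)$ for $x,y\in H_\mu$. This is well defined by \eqref{EqNormal}. The identity $(xa,y)=(x,\rho^{-1}(a)y)$ is immediate for $a=K_\nu$ and for weight vectors $a\in\A$. The last claim follows as in part 1.
\end{proof}

\subsection{The Drinfeld double}

For a finite-dimensional module $V$, placed in the tensor factor numbered $0$, put
\[
\Gamma=\Gamma^V=\R_{01}^{-1}\R_{20}\in\operatorname{End}(V)\otimes U\otimes U.
\]
Let $\D$ be the algebra generated by $\Delta(U)$ and the matrix entries $\Gamma_{ab}$ for all $V$. It is the Drinfeld double of $U$ and the quantum coordinate algebra; see \cite{Kr} and \cite[Section 2.4]{Ar1}. We have $\Gamma=(\R_{10}\R_{01})^{-1}\R_{10}\R_{20}$. The entries of $(\R_{10}\R_{01})^{-1}$ span $\A_+\otimes1$, and those of $\R_{10}\R_{20}$ lie in $\Delta(U)$. Thus $\D=(\A_+\otimes1)\Delta(U)\subset\D'$.

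We call a $\D$-module $M$ \emph{locally finite} if it is a sum of finite-dimensional $\Delta(U)$-modules. In this case $x\otimes v\mapsto\Gamma(v\otimes x)$ is an isomorphism of $U$-modules $M\otimes V\to V\otimes M$.

The involution of the double is given by $\Delta(y)^\star=\Delta(y^*)$ and $\Gamma_{ab}^\star=(\Gamma^{-1})_{ba}$ in an orthonormal basis of $V$. A Hermitian form $B$ on $M$ is \emph{invariant} if $B(dx,y)=B(x,d^\star y)$ for $d\in\D$. Equivalently, $B$ is $U$-invariant and every $\Gamma^V$ preserves the product form. Irreducible unitary representations of $G_q$ correspond to simple locally finite $\D$-modules with finite multiplicities that have a positive invariant form \cite[Section 3]{Ar1}.

Let $V_\lambda$ be the irreducible module of highest weight $\lambda$. Choose an orthonormal basis of vectors $v_b$ of weights $\lambda-\beta_b$ that contains the highest vector $v_\lambda$. Since $\R_{20}$ acts on $v_\lambda$ through its Cartan part, the corresponding column of $\Gamma$ has the form
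\begin{equation}\label{EqColumn}
\Gamma_{\lambda\lambda}=u_\lambda,\qquad \Gamma_{b\lambda}=u_\lambda f_b,\qquad f_b\in U^+_{\beta_b}\otimes1.
\end{equation}

The elements $E_iK_{-2\omega_i}$ and $F_iK_iK_{-2\omega_i}$ belong to $\A_+$. Also, $\Delta(E_i)$ and $\Delta(F_iK_i)$ are sums of two of the generators \eqref{EqGen}. Hence
\begin{equation}\label{EqOre}
u_{\omega_i}d\in\D\qquad\text{for each $d$ in \eqref{EqGen}}.
\end{equation}
By \eqref{EqDegree}, for every $d\in\D'$ we have $u_\lambda d,\ du_\lambda\in\D$ when $\lambda$ is large. So $\D'$ is the Ore localization of $\D$ at the elements $u_\lambda$, $\lambda\in P_+$. For a locally finite $\D$-module $M$ we obtain a weight $\A$-bimodule
\[
M[u^{-1}]=\D'\otimes_\D M.
\]
The kernel of $M\to M[u^{-1}]$ consists of the \emph{torsion} vectors, those killed by some $u_\lambda$. For example, $\A_+[u^{-1}]=\A$.

\subsection{The element $\Theta$}

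Put $\Theta=\Pi\R_{21}^{-1}=\Pi\,\Xi_{21}^{-1}\Pi^{-1}$. This is a formal sum $\sum_{\beta\in Q_+}\Theta_\beta$, where $\Theta_0=1$ and $\Theta_\beta\in U\otimes U$ has degree $\beta$. Identities involving $\Theta$ are understood degree by degree. They can be checked on tensor products of finite-dimensional modules.

\begin{lem}\label{LemTheta}
For $d\in\D$ we have $d^\star=\Theta^{-1}d^\flat\Theta$.
\end{lem}

\begin{proof}
We have to show that $d^\star=\R_{21}d^\ddagger\R_{21}^{-1}$. For $d=\Delta(y)$ this holds because $d^\ddagger=\Delta^{\rm op}(y^*)$. Taking the adjoint in the factor $0$ and applying $\ddagger$ in the factors $1,2$ interchanges $\R_{01}$ and $\R_{20}$, so it sends $\Gamma$ to $\R_{01}\R_{20}^{-1}$. The required identity $\R_{21}\R_{01}\R_{20}^{-1}\R_{21}^{-1}=\R_{20}^{-1}\R_{01}$ is the Yang--Baxter equation.
\end{proof}

Applying the lemma to the relation $\sum_b\Gamma_{b\lambda}^\star\Gamma_{b\lambda}=1$, we get
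\begin{equation}\label{EqHarmonic}
\sum_b\Gamma_{b\lambda}^\flat\,\Theta_{\beta-\beta_b}\Gamma_{b\lambda}=\Theta_\beta.
\end{equation}

Next we write $\Theta_\beta$ as a sum of squares. Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_\ell}$. Let $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ and $E_{\gamma_k}=\tau_{i_1}\cdots\tau_{i_{k-1}}(E_{i_k})$. For $\mathbf n\in\mathbb Z_{\geq0}^\ell$ put $E^{\mathbf n}=E_{\gamma_1}^{n_1}\cdots E_{\gamma_\ell}^{n_\ell}$. For a root $\gamma$ put
\[
a_\gamma(n)=q_\gamma^{-n(n-1)}\big(q_\gamma^{-1}-q_\gamma\big)^{-2n}.
\]

\begin{lem}\label{LemSquares}
We have
\[
\Theta_\beta=q^{(\delta,\beta)}\sum_{\sum n_k\gamma_k=\beta}\frac{(E^{\mathbf n})^\flat E^{\mathbf n}}{\prod_k a_{\gamma_k}(n_k)\,(q_{\gamma_k}^2;q_{\gamma_k}^2)_{n_k}}.
\]
\end{lem}

\begin{proof}
By definition, $\Theta_\beta=\sum K_{-\beta}E_b\otimes F^bK_\beta$. For $y\in U^+_\beta$ we have $y^\flat=K_{-\beta}\otimes y^*$. Hence $\Theta_\beta=\sum E_b^\flat E_b$ whenever the basis $E_b$ is orthonormal for the form $\{x,y\}=(y^*K_{-\beta},x)$ on $U^+_\beta$.

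By \eqref{EqPairing}, $\{x,E_iy\}=(q_i^{-1}-q_i)^{-1}\{\partial_ix,y\}$, where $\partial_iE_j=\delta_{ij}$ and $\partial_i(xx')=\partial_i(x)x'+q^{-(\alpha_i,\wt x)}x\partial_i(x')$. So $q^{-(\delta,\beta)}\{\cdot,\cdot\}$ is the sesquilinear extension of Lusztig's form \cite[Section 1.2]{Lu} with parameter $v=q^{-1}$.

By \cite[Proposition 38.2.3]{Lu}, the ordered monomials in divided powers of the root vectors $E'_{\gamma_k}$ defined by the operators $T'_{i,-1}$ are orthogonal for Lusztig's form, with square norms $\prod_k(q_{\gamma_k}^2;q_{\gamma_k}^2)_{n_k}^{-1}$. Under the identification $E_i\mapsto E_i$, $F_i\mapsto F_i$, $K_\lambda\mapsto K_{-\lambda}$ of the algebras with parameters $q^{-1}$ and $q$, the operator $T'_{i,-1}$ becomes $T'_{i,1}$. On elements of weight $\mu$ we have $\tau_i=\pm q^{(\mu,\alpha_i)}T'_{i,1}$, as one checks on generators. Therefore $E_\gamma=\pm q_\gamma q^{-(\delta,\gamma)}E'_\gamma$. So the $E^{\mathbf n}$ are orthogonal, and
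\[
\{E^{\mathbf n},E^{\mathbf n}\}=q^{-(\delta,\beta)}\prod_k\frac{q_{\gamma_k}^{2n_k}[n_k]_{q_{\gamma_k}}!^2}{(q_{\gamma_k}^2;q_{\gamma_k}^2)_{n_k}}=q^{-(\delta,\beta)}\prod_k a_{\gamma_k}(n_k)\,(q_{\gamma_k}^2;q_{\gamma_k}^2)_{n_k}.\qedhere
\]
\end{proof}

In particular, $\Theta_\beta\in\D'$, and for a nonnegative invariant form on a weight bimodule each form $\la\Theta_\beta\,\cdot,\cdot\ra$ is nonnegative.

\section{Estimates for nonnegative forms}\label{SecEst}

\subsection{The case of a simple root}

\begin{prop}\label{PropRankOne}
Let $H$ be a weight $U$-bimodule with a nonnegative invariant form, and let $x\in H$ be an $\ad(U_i)$-finite weight vector. Then $|E_i^nx|^2\leq a_{\alpha_i}(n)|x|^2$ for all $n\geq 0$.
\end{prop}

\begin{proof}
In this proof we drop the index $i$, so that $q$ stands for $q_i$. Put
\[
z=K^{-1},\qquad C=(q-q^{-1})^2EF+q^{-1}K+qK^{-1},\qquad Y=cEz,\qquad X=\rho(Y)=-cq^2F,
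\]
where $c=q^{-3/2}(q^{-1}-q)$. The element $C$ is central in $U_i$ and $\rho(C)=C$. Direct computation gives
\begin{gather*}
Yz=q^2zY,\qquad zX=q^2Xz,\qquad \rho^{-1}(Y)=q^{-2}Xz^{-2},\qquad XY=1-q^{-1}Cz+q^{-2}z^2,\\
g_n:=Y^nX^n=\prod_{j=1}^n\big(1-q^{2j-1}Cz+q^{4j-2}z^2\big).
\end{gather*}
Suppose that $KxK^{-1}=q^mx$. Then $xz=q^mzx$, $\|xz\|^2=q^m\|x\|^2$ and
\begin{equation}\label{EqYx}
Yx=xY+x_1z,\qquad x_1=cq^{-m}\ad(E)x.
\end{equation}

\emph{Step 1: $C$ is bounded on highest vectors.} Let $x,y$ have the same weight and be killed by $\ad(E)$. Then they commute with $Y$, and we can compute $(Yxz,Yy)$ in two ways:
\begin{align*}
(Yxz,Yy)&=(YxzX,y)=q^2(x\,YXz,y),\\
(Yxz,yY)&=(\rho^{-1}(Y)Yxz,y)=q^{2+m}(XYz^{-1}x,y).
\end{align*}
Therefore
\[
\big(x(z-qCz^2+q^2z^3),y\big)=q^m\big((z^{-1}-q^{-1}C+q^{-2}z)x,y\big).
\]
By \eqref{EqNormal}, $\|xCz^2\|=q^m\|xC\|=q^m\|Cx\|$. We obtain
\[
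|(Cx,y)|\leq q^2\|Cx\|\|y\|+c_m\|x\|\|y\|,
\]
where $c_m$ depends only on $m$. Take $y=Cx$. Since $q^2<1$, we get $\|Cx\|=\|xC\|\leq\kappa\|x\|$ with $\kappa=c_m/(1-q^2)$. Both $Cx$ and $xC$ are again killed by $\ad(E)$, so this estimate can be iterated.

\emph{Step 2: $\|xg_n\|$ is bounded in $n$ for every $\ad$-finite weight vector $x$.} We may assume that $x=dx_0$, where $x_0$ is a weight vector killed by $\ad(E)$ and $d=\ad(F)^j$. The operator $d$ and its adjoint $d^\dagger$ are built from left and right multiplications by elements of $U_i$. So they commute with both multiplications by $C$, and
\[
\|xC^k\|^2=(C^kx_0C^k,d^\dagger dx_0)\leq\kappa^{2k}\|x_0\|\,\|d^\dagger dx_0\|.
\]
Expanding $g_n$ into monomials in $C$ and $z$, we see that $\|xg_n\|$ is at most a constant times the convergent product $\prod_{j\geq1}(1+q^{2j-1+m/2}\kappa+q^{4j-2+m})$.

\emph{Step 3: $\|Y^nx\|\leq\|x\|$.} Iterating \eqref{EqYx}, we get
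\[
Y^nx=\sum_kc_{n,k}\,x_kz^kY^{n-k},\qquad c_{n+1,k}=q^{2k}c_{n,k}+c_{n,k-1},
\]
where $x_k$ is a multiple of $\ad(E)^kx$ that does not depend on $n$. Only finitely many $x_k$ are nonzero. The $c_{n,k}$ are Gaussian binomial coefficients, so $0\leq c_{n,k}\leq(q^2;q^2)_k^{-1}$. Hence
\[
\|Y^nx\|^2=(Y^nxX^n,x)=\sum_kc_{n,k}\big(x_kg_{n-k},\,\rho^{-1}(z^kX^k)x\big)
\]
is bounded in $n$ by Step 2. On the other hand, by \eqref{EqNormal},
\[
\|Y^nx\|^2=(Y^{n-1}x,Y^nxX)\leq\|Y^{n-1}x\|\,\|Y^{n+1}x\|.
\]
A bounded log-convex sequence is nonincreasing, so $\|Y^nx\|\leq\|x\|$.

Finally, $Y^n=c^nq^{n(n+1)}z^nE^n$, so $\|Y^nx\|^2=c^{2n}q^{2n-nm}\|E^nx\|^2$. The ratio of the rescaling factors in $|E^nx|^2$ and $|x|^2$ is $q^{-nm-n^2}$. Thus $|E^nx|^2\leq c^{-2n}q^{-n^2-2n}|x|^2$, which is the claim.
\end{proof}

\subsection{General case}

\begin{prop}\label{PropEstimate}
Let $H$ be a weight $\A$-bimodule with a nonnegative invariant form, and let $x\in H$ be $\ad(U)$-finite. Then
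\[
\la\Theta_\beta x,x\ra\leq q^{2(\delta,\beta)}\sum_{\sum n_k\gamma_k=\beta}\ \prod_k\frac1{(q_{\gamma_k}^2;q_{\gamma_k}^2)_{n_k}}\ \la x,x\ra.
\]
\end{prop}

\begin{proof}
We may assume that $x$ is a weight vector. By Lemma~\ref{LemSquares} and the relation between our two rescalings, it is enough to prove that
\begin{equation}\label{EqPBW}
|E^{\mathbf n}x|^2\leq\prod_ka_{\gamma_k}(n_k)\,|x|^2.
\end{equation}

Let $N=\ad(U)x$. Make $N\otimes U$ a weight $U$-bimodule by $a(y\otimes b)a'=\ad(a_{(1)})y\otimes a_{(2)}ba'$. The adjoint action on it is the tensor product action. Multiplication gives a homomorphism of bimodules $N\otimes U\to H\otimes_\A U$. Using Lemma~\ref{LemFlat}, we pull the form back to $N\otimes U$, and we identify $x$ with $x\otimes1$.

An element $\xi\in N\otimes U$ defines maps $V\to N\otimes V$ for all finite-dimensional $V$, and it is determined by them. Put $\sigma_i(\xi)=\dot\tau_i\circ\xi\circ\dot\tau_i^{-1}$. By (B3), $\sigma_i(\xi)=(\dot\tau_i\otimes\tau_i)(\Xi_i\xi)$. So $\sigma_i$ is a linear automorphism of $N\otimes U$, and
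\begin{equation}\label{EqSigma}
\sigma_i(a\xi a')=\tau_i(a)\sigma_i(\xi)\tau_i(a'),\qquad \sigma_i^{-1}(N\otimes1)\subset N\otimes\CC[E_i].
\end{equation}

Fix $k$. Put $j=i_k$, $\sigma=\sigma_{i_1}\cdots\sigma_{i_{k-1}}$ and $y=E_{\gamma_{k+1}}^{n_{k+1}}\cdots E_{\gamma_\ell}^{n_\ell}x$. We claim that $\sigma^{-1}(y)$ is $\ad(U_j)$-finite. We have $\sigma^{-1}(y)=e\,\sigma^{-1}(x)$, where $e$ is a product of elements
\[
\tau_j\tau_{i_{k+1}}\cdots\tau_{i_{r-1}}(E_{i_r}),\qquad r>k.
\]
By \eqref{EqSigma} and induction, $\sigma^{-1}(x)$ lies in the tensor product of $N$ and the algebra generated by
\[
\tau_{i_{k-1}}^{-1}\cdots\tau_{i_{r+1}}^{-1}(E_{i_r}),\qquad r<k.
\]
By (B1), the elements of both families lie in $U^+$ and remain in $U^+$ after applying $\tau_j^{-1}$. So they are $\ad(U_j)$-finite by (B2), and the claim follows.

By Lemma~\ref{LemCommute} and \eqref{EqSigma}, the form $(\sigma\,\cdot,\sigma\,\cdot)$ is nonnegative and invariant. The map $\sigma$ acts on weights by an element of $W$, so it is compatible with the rescaling $|\cdot|$. We have $E_{\gamma_k}^{n}y=\sigma(E_j^n\sigma^{-1}(y))$. Applying Proposition~\ref{PropRankOne} to this form and to $\sigma^{-1}(y)$, we get $|E_{\gamma_k}^{n}y|^2\leq a_{\gamma_k}(n)|y|^2$. These inequalities for $k=1,\dots,\ell$ give \eqref{EqPBW}.
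\end{proof}

Summing over $\beta$ and using the identity $\sum_n x^n/(s;s)_n=1/(x;s)_\infty$, we obtain
\begin{equation}\label{EqConstant}
\la x,x\ra\leq\sum_\beta\la\Theta_\beta x,x\ra\leq c_q\la x,x\ra,\qquad c_q=\prod_{\gamma>0}\frac1{(q^{2(\delta,\gamma)};q_\gamma^2)_\infty}.
\end{equation}

\section{The correspondence between positive forms}\label{SecCorr}

\begin{thm}\label{ThmForms}
Let $M$ be a locally finite $\D$-module and $H=M[u^{-1}]$ the corresponding $\A$-bimodule. The formulas
\[
\la x,y\ra=\lim_{\lambda\to\infty}B(u_\lambda x,u_\lambda y),\qquad B(x,y)=\sum_\beta\la\Theta_\beta x,y\ra
\]
give mutually inverse isomorphisms between the cone of nonnegative invariant forms $B$ on $M$ and the cone of nonnegative invariant forms on $H$. Corresponding forms define equivalent seminorms on $M$.
\end{thm}

The first claim follows from Propositions~\ref{PropLimit} and~\ref{PropSeries} below, and the second from \eqref{EqConstant}.

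\subsection{From modules to bimodules}

Let $B$ be a nonnegative invariant form on $M$. We write $B(x)$ for $B(x,x)$. Since $\Gamma$ preserves the product form, its entries in an orthonormal basis are contractions, and
\begin{equation}\label{EqSum}
B(x)=\sum_bB(\Gamma_{b\lambda}x).
\end{equation}

\begin{lem}\label{LemTight}
We have $B(\Gamma_{b\lambda}x)\leq q^{2(\delta,\beta_b)}B(x)$. Torsion vectors are null for $B$.
\end{lem}

\begin{proof}
Let $V'$ be the dual space of $V_\lambda$, on which $y\in U$ acts by the transpose of $S^{-1}(y)$. Applying $S^{-1}$ in the factor $0$ sends $\Gamma$ to $\Gamma^{-1}$. So in the dual basis the entries of $\Gamma^{V'}$ are $(\Gamma^{-1})_{ba}=\Gamma_{ab}^\star$. Since $S^2$ is conjugation by $K_{-2\delta}$, the invariant inner product on $V'$ has Gram matrix $K_{-2\delta}$. Thus the vector dual to $v_a$ has square norm $q^{2(\delta,\lambda-\beta_a)}$. In an orthonormal basis the entries of $\Gamma^{V'}$ are therefore $q^{(\delta,\beta_b-\beta_a)}\Gamma_{ab}^\star$. They are contractions, and so are their adjoints. This gives the inequality.

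There are at most $p(\beta)$ indices $b$ with $\beta_b=\beta$. So the part of \eqref{EqSum} with $\hgt\beta_b>n$ tends to zero as $n\to\infty$, uniformly in $\lambda$. Suppose that $u_\mu x=0$. For bounded $\beta_b$ and large $\lambda$ we have $\Gamma_{b\lambda}\in\D u_\mu$ by \eqref{EqColumn} and \eqref{EqOre}, so $\Gamma_{b\lambda}x=0$. Hence $B(x)=0$.
\end{proof}

So we may replace $M$ by its image in $H$. For $x\in H$ and large $\lambda$ we have $u_\lambda x\in M$. The numbers $B(u_\lambda x)$ do not increase when a dominant weight is added to $\lambda$. By polarization, the limit $\la x,y\ra=\lim B(u_\lambda x,u_\lambda y)$ exists.

\begin{prop}\label{PropLimit}
The form $\la\cdot,\cdot\ra$ is the rescaling of a nonnegative invariant form on $H$, and $B(x)=\sum_\beta\la\Theta_\beta x,x\ra$ for $x\in M$.
\end{prop}

\begin{proof}
Weight spaces are orthogonal and the $u_\lambda$ are unitary. Let $d\in\D$ be homogeneous of degree $\gamma$. By Lemma~\ref{LemTheta}, $d^\star=d^\flat+\sum_{\beta>0}d_\beta$, where the sum is finite and $d_\beta\in\D'$ has degree $\gamma+\beta$. For large $\lambda$, \eqref{EqDegree} gives
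\[
B(u_\lambda dx,u_\lambda y)=q^{-2(\lambda,\gamma)}B(u_\lambda x,d^\star u_\lambda y)=B(u_\lambda x,u_\lambda d^\flat y)+\sum_{\beta>0}q^{2(\lambda,\beta)}B(u_\lambda x,u_\lambda d_\beta y).
\]
In the limit we get $\la dx,y\ra=\la x,d^\flat y\ra$. By \eqref{EqOre}, such $d$ and the $u_\lambda^{-1}$ generate $\D'$. The first claim now follows from Lemma~\ref{LemFlat}.

For the second claim put $G^\lambda_\beta=\sum_{\beta_b=\beta}f_b\otimes\overline{f_b}\in U^+_\beta\otimes\overline{U^+_\beta}$, where the $f_b$ are defined by \eqref{EqColumn}. The map $f\otimes\overline g\mapsto g^\flat f$ embeds this finite-dimensional space into $U\otimes U$. Equation \eqref{EqHarmonic} reads
\[
\sum_{\beta_b=\beta}f_b^\flat f_b=\Theta_\beta-\sum_{\beta_b<\beta}q^{2(\lambda,\beta-\beta_b)}f_b^\flat\,\Theta_{\beta-\beta_b}f_b.
\]
By induction on $\beta$, the last sum tends to zero as $\lambda\to\infty$, so $G^\lambda_\beta$ converges to the tensor that corresponds to $\Theta_\beta$. The forms $(f,g)\mapsto B(u_\lambda fx,u_\lambda gx)$ on $U^+_\beta$ converge to $\la fx,gx\ra$. Therefore
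\[
\sum_{\beta_b=\beta}B(\Gamma_{b\lambda}x)\longrightarrow\la\Theta_\beta x,x\ra.
\]
By Lemma~\ref{LemTight} the left side is at most $p(\beta)q^{2(\delta,\beta)}B(x)$. So we can pass to the limit in \eqref{EqSum}.
\end{proof}

\subsection{From bimodules to modules}

Now suppose that $H$ has a nonnegative invariant form. By Proposition~\ref{PropEstimate} and the Cauchy--Schwarz inequality, the series $B(x,y)=\sum_\beta\la\Theta_\beta x,y\ra$ converges absolutely for $x,y\in M$. It defines a nonnegative form.

\begin{prop}\label{PropSeries}
The form $B$ is invariant, and $\lim B(u_\lambda x,u_\lambda y)=\la x,y\ra$.
\end{prop}

\begin{proof}
By \eqref{EqDegree} we have $B(u_\lambda x,u_\lambda y)=\sum_\beta q^{2(\lambda,\beta)}\la\Theta_\beta x,y\ra$. This tends to $\la x,y\ra$ by dominated convergence.

We prove that $B$ is $U$-invariant. Weight spaces are orthogonal and $B$ is Hermitian, so it is enough to consider $d=\Delta(E_i)$. Write $d=d_++d_-$ and $d^\star=\Delta(F_iK_i)=e_++e_-$, where $d_\pm$ and $e_\pm$ have degrees $\pm\alpha_i/2$. These are the four elements \eqref{EqGen}. The identity $\Theta d=(d^\star)^\flat\Theta$ of Lemma~\ref{LemTheta} says that
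\[
\Theta_\beta d_-+\Theta_{\beta-\alpha_i}d_+=e_-^\flat\Theta_\beta+e_+^\flat\Theta_{\beta-\alpha_i}.
\]
Summing over $\hgt\beta\leq n$, we get
\begin{equation}\label{EqBoundary}
\sum_{\hgt\beta\leq n}\big(\la\Theta_\beta dx,y\ra-\la\Theta_\beta x,d^\star y\ra\big)=\sum_{\hgt\beta=n}\big(\la\Theta_\beta d_+x,y\ra-\la\Theta_\beta x,e_+y\ra\big).
\end{equation}
The vector $x'=d_+x$ need not be $\ad$-finite, but $u_{\omega_i}x'$ is, by \eqref{EqOre}. Proposition~\ref{PropEstimate} gives
\[
\la\Theta_\beta x',x'\ra=q^{-2(\omega_i,\beta)}\la\Theta_\beta u_{\omega_i}x',u_{\omega_i}x'\ra=O\big(p(\beta)q^{2(\delta-\omega_i,\beta)}\big)=O(p(\beta)),
\]
because $\delta-\omega_i$ is dominant. The same bound holds for $e_+y$. By the Cauchy--Schwarz inequality, each term on the right of \eqref{EqBoundary} is $O(p(\beta)q^{(\delta,\beta)})$. So the right side tends to zero, and $B(dx,y)=B(x,d^\star y)$.

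It remains to show that $\Gamma^{V_\lambda}$ preserves the product form. On $M\otimes V_\lambda$ consider the difference $\Phi$ between the product form and the pullback of the product form on $V_\lambda\otimes M$ under $\Gamma$. It is a $U$-invariant Hermitian form. Summing \eqref{EqHarmonic} over $\beta$, we get
\[
\sum_bB(\Gamma_{b\lambda}x,\Gamma_{b\lambda}y)=B(x,y),
\]
so $\Phi$ vanishes on the subspace $M\otimes v_\lambda$. This subspace is stable under all $E_i$ and $K_\mu$, and it generates $M\otimes V_\lambda$ under the action of the $F_i$. Moving the $F_i$ from one argument of $\Phi$ to the other, we find that $M\otimes v_\lambda$ lies in the kernel of $\Phi$. The kernel is a $U$-submodule, so $\Phi=0$.
\end{proof}

\section{Classification of positive traces and bimodules}\label{SecClass}

\subsection{Traces}

Let $\TT=\operatorname{Hom}(P,\CC^\times)$. For $t\in\TT$ let $\m_t\subset\Z$ be the annihilator of a Verma module on whose highest vector $K_{2\lambda}$ acts by $t(\lambda)q^{-2(\lambda,\delta)}$. This identifies $\TT/W$ with the set of maximal ideals of $\Z$. Put $\A_t=\A/\m_t\A$.

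The $\D$-module $\A_+/\m_t\A_+$ is generated by an invariant vector, which is unique up to scaling. So it has a unique simple quotient $L_t$. This is the spherical subquotient of the principal series of $G_q$ with parameter $t$. In that principal series an irreducible $V$ has multiplicity $\dim V[0]$ \cite{Ar1,VY}. Let $\Sigma\subset\TT/W$ be the set of $t$ such that $L_t$ has a positive invariant form. For $t\in\Sigma$ let $B_t$ be the pullback of this form to $\A_+$, normalized by $B_t(1,1)=1$, and put
\begin{equation}\label{EqTt}
T_t(a)=\lim_{\lambda\to\infty}B_t\big(K_{-\lambda}aK_{-\lambda},K_{-2\lambda}\big),\qquad a\in\A.
\end{equation}

\begin{thm}\label{ThmTraces}
The algebra $\A_t$ has a nonzero nonnegative trace if and only if $t\in\Sigma$. This trace $T_t$ is unique up to scaling. It is positive if and only if the spherical principal series with parameter $t$ is irreducible. Every nonnegative trace on $\A$ equals $\int_\Sigma T_t\,dm(t)$ for a unique finite positive measure $m$.
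\end{thm}

\begin{proof}
Apply Theorem~\ref{ThmForms} to $M=\A_+$ and $H=\A$. We get an isomorphism between the cone of nonnegative traces on $\A$ and the cone of nonnegative invariant forms on $\A_+$. It sends $B_t$ to $T_t$.

The module $\A_+$ is the universal $\D$-module generated by an invariant vector. Hence nonnegative invariant forms on it correspond to unitary representations of $G_q$ with a cyclic invariant vector. These correspond to positive functionals on the corner of $C^*(G_q)$ cut out by the projection onto invariants. This corner is a commutative unital $C^*$-algebra in which the image of $\Z$ is dense, and its spectrum is $\Sigma$; see \cite{DFY} and \cite[Section 3]{Ar1}. So every nonnegative invariant form is $\int B_t\,dm(t)$ for a unique $m$. Since the $u_\lambda$ are contractions, we can take the limit \eqref{EqTt} under the integral sign. This proves the last statement.

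A nonnegative trace factors through $\A_t$ if and only if $\m_t\A_+$ consists of null vectors for its form. By the equivalence of seminorms, this holds if and only if $\m_t\A_+$ is null for the corresponding $B$, that is, $m$ is supported at $t$. This proves the first two statements.

Finally, $\A_+/\m_t\A_+$ embeds into its localization $\A_t$, since it acts faithfully on a Verma module. So $T_t$ is positive if and only if $B_t$ is definite on $\A_+/\m_t\A_+$, which means that $L_t=\A_+/\m_t\A_+$. Comparing multiplicities, we see that this happens exactly when $L_t$ is the whole principal series.
\end{proof}

\begin{cor}\label{CorExplicit}
\leavevmode
\begin{enumerate}
\item If $t$ lies in the compact torus, then $\A_t$ has a positive trace, and it is unique up to scaling.
\item Let $t(\lambda)=q^{2(\lambda,\nu)}$ with $\nu$ real. Then $\A_t$ has a nonzero nonnegative trace if and only if the central reduction of $U(\g)$ with infinitesimal character $\nu$ has one for the compact conjugation.
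\end{enumerate}
\end{cor}

\begin{proof}
For $t$ in the compact torus the principal series is unitary and irreducible \cite{VY}. For real parameters, an irreducible Harish-Chandra module of $G_q$ is unitarizable if and only if the module of $G$ with the same parameters is \cite{Ar2}.
\end{proof}

For classical $\g$ the set of $\nu$ in part 2 is described in \cite{Ba}. For $\g=\mathfrak{sl}_n$ the whole set $\Sigma$ is determined by \cite{Ar2} and \cite{Vo}.

\subsection{Bimodules}

We call a weight $\A$-bimodule $H$ \emph{Harish-Chandra} if it is generated by its subspace $H^{\rm fin}$ of $\ad(U)$-finite vectors. This subspace is a locally finite $\D$-module, and then $H=H^{\rm fin}[u^{-1}]$.

\begin{thm}\label{ThmBimodules}
The map $M\mapsto M[u^{-1}]$ is a bijection from the unitary dual of $G_q$ to the set of isomorphism classes of simple Harish-Chandra $\A$-bimodules that have a positive invariant form. This form is unique up to scaling.
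\end{thm}

\begin{proof}
Let $M$ be a simple module with finite multiplicities and a positive invariant form. By Lemma~\ref{LemTight} it embeds into $H=M[u^{-1}]$. Every nonzero subbimodule of $H$ meets $M$, so $H$ is simple. By Theorem~\ref{ThmForms}, $H$ has a positive invariant form. It is unique up to scaling because the form on $M$ is.

We claim that $H^{\rm fin}=M$. Theorem~\ref{ThmForms} applied to $H^{\rm fin}$ gives a positive invariant form on this module. Since $M$ has finite multiplicities, $H^{\rm fin}=M\oplus M^\perp$, and $M^\perp$ is a $\D$-submodule. For $x\in M^\perp$ and large $\lambda$ we have $u_\lambda x\in M\cap M^\perp=0$, so $x=0$. This proves the claim, and hence injectivity.

Conversely, let $H$ be a simple Harish-Chandra bimodule with a positive invariant form. It has countable dimension, so by Schur's lemma some $\m_t$ annihilates it on the left. Choose a nonzero finite-dimensional $\ad(U)$-submodule $N\subset H$. The module $\D N=\A_+N$ is a quotient of $(\A_+/\m_t\A_+)\otimes N$, so it has finite multiplicities. By Theorem~\ref{ThmForms} it has a positive invariant form. Therefore it is a direct sum of simple modules. If $M$ is one of them, then $H=M[u^{-1}]$ because $H$ is simple.
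\end{proof}

\section{The case of $U_q(\mathfrak{sl}_2)$ and another conjugation}\label{SecSl2}

\subsection{The Schur measure}

Let $\g=\mathfrak{sl}_2$, and use the notation of the proof of Proposition~\ref{PropRankOne}. We identify $t$ with $t(\omega)$, so that $C=t+t^{-1}$ in $\A_t$. By \cite{Pu}, the set $\Sigma$ is given by
\[
-q-q^{-1}\leq t+t^{-1}\leq q+q^{-1},
\]
and the endpoints correspond to one-dimensional representations. The interior of this segment is the interval found in \cite[Section 6.1]{K1}.

For $t$ in the interior put
\[
m_n(z)=\prod_{\varepsilon,\varepsilon'=\pm1}\frac1{(q^{n+1}t^{\varepsilon}z^{\varepsilon'};q^2)_\infty},\qquad T(f(z))=\oint_{|z|=1}f(z)m_0(z)\frac{dz}{2\pi iz},
\]
and let $T$ vanish on elements of nonzero weight. The product $X^n\rho(X)^n$ is obtained from $g_n=Y^nX^n$ by replacing $z$ with $z^{-1}$. Shifting the contour, we find that the values of $T(a\rho(a))$ at $a=f(z)Y^n$ and $a=f(z)X^n$ are
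\[
\oint|f(q^{-n}z)|^2m_n(z)\frac{dz}{2\pi iz}\qquad\text{and}\qquad\oint|f(q^{n}z)|^2m_n(z)\frac{dz}{2\pi iz}.
\]
The functions $m_n$ are positive on the circle, so $T$ is a positive trace. By Theorem~\ref{ThmTraces} it is a multiple of $T_t$. Up to a constant, $m_0$ is the Schur measure of the $U(1)$ gauge theory with two flavors \cite{GT,K3}. So \eqref{EqTt} expresses this Schur index through the spherical function of the Podle\'s--Woronowicz group.

\subsection{The conjugation of Hopf type}

Let $\g$ be arbitrary and put $\rho_0(a)=S(a^*)$, so that
\[
\rho_0(E_i)=-q_i^2F_i,\qquad\rho_0(F_i)=-q_i^{-2}E_i,\qquad\rho_0(K_\lambda)=K_{-\lambda}.
\]
For $\mathfrak{sl}_2$ this is a conjugation of the type considered in \cite{K1}, after rescaling the generators. To pass from $\rho$ to $\rho_0$ we multiply the trace by a theta function, following the rank one constructions in \cite{K1} and \cite[Section 3.2.4]{GT}.

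\begin{prop}
For every $t\in\Sigma$ the algebra $U/\m_tU$ has a nonzero nonnegative trace for $\rho_0$. If the spherical principal series is irreducible, it has a positive trace for $\rho_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{LemFlat}, the form of $T_t$ extends to $H=U/\m_tU$. For $\lambda\in\frac12Q$ define $u_\lambda x=q^{(\lambda,\mu)}K_{-2\lambda}x$ for $x\in H_\mu$. These operators form a unitary representation of the lattice $\frac12Q$ on each weight space. On the completion of $H_\mu$ consider
\[
\vartheta=q^{(\mu,\mu)/4}\sum_{\lambda\in\frac12Q}q^{(\lambda,\lambda)}u_\lambda.
\]
The series converges in norm. By the Poisson summation formula, $\vartheta$ is bounded below by a positive constant. Shifting $\lambda$ by $\pm\alpha_i/2$ gives
\[
\vartheta(E_i\otimes1)=(E_i\otimes K_i)\vartheta,\qquad\vartheta(F_i\otimes1)=(F_i\otimes K_i^{-1})\vartheta,
\]
where both sides are paired with vectors of $H$ term by term. In other words, $\vartheta d=\Pi d\Pi^{-1}\vartheta$ for $d\in U\otimes1$. Since $(\Pi d\Pi^{-1})^\flat=d^\ddagger$, the form $(x,y)_0=\la\vartheta x,y\ra$ satisfies $(ax,y)_0=(x,y\rho_0(a))_0$. It has the same null vectors as $\la\cdot,\cdot\ra$. So $a\mapsto(a,1)_0$ is the required trace.
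\end{proof}

\end{document}
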